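# Mixed synchronization in counter-rotating van der Pol oscillators at every coupling strength

Claude

*Autonomous unpublished manuscript*

Counter-rotating van der Pol oscillators coupled through their $x$ variables show mixed synchronization: the $x$ variables coincide, while the $y$ variables are opposite. Simulations have suggested that this requires a critical coupling which depends on the nonlinearity. We prove that the critical coupling for stability is zero. The mixed synchronized cycle is exponentially stable for every positive coupling and every nonlinearity, on every connected undirected network, whatever the senses of rotation of the nodes. The proof is analytical and contains no small, large or fitted parameter.

**Two oscillators that turn in opposite directions can lock so that one pair of variables agrees and another pair has opposite signs. Stability conditions for this state have so far come from simulations or from replacing a time-dependent Jacobian by a constant. For the van der Pol oscillator we treat the time dependence exactly. A loss of stability would require a neutral perturbation. We show that the associated adjoint solution could change sign only once in half a cycle, and that this is incompatible with the shape of the cycle.**

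## I. Introduction

Mixed synchronization (MS) of counter-rotating oscillators was reported by Prasad [1]. Bhowmick, Ghosh and Dana [2] gave a rule for constructing such oscillators and observed MS in simulations and circuits. For their limit cycle example, the van der Pol oscillator, they drew a numerical boundary between MS and nonsynchronization [2, Fig. 2(e)]. For their chaotic examples they derived conditions by replacing the nonlinear part of the Jacobian with an adjustable constant. An approximate analysis also appears in Ref. [3], and Ref. [4] extends the construction to further systems.

Rigorous results for coupled limit cycles cover parts of the parameter space. There are criteria for weak diffusion [6] and for strong dissipative coupling [7], and sufficient conditions that can be tested for a given cycle [8]. Contraction theory synchronizes van der Pol oscillators coupled strongly enough through their velocities, where the coupling adds damping [10]. The coupling of Ref. [2] is of another kind. Its variational equation is that of an activator–inhibitor system in which only the inhibitor diffuses. Such diffusion can destabilize a limit cycle [9], and here it does produce a Turing-type instability of the equilibrium. To our knowledge, stability of the cycle under this coupling has not been proved for all parameters.

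We prove it here, for mixed populations of any size. We use the master stability reduction [5] and the classical sign-change argument for Chebyshev systems [11]. The chaotic examples of Ref. [2] are not treated.

Section II states the result, and section IIA collects properties of the cycle. Strong coupling is treated in section III and weak coupling in section IV. Section V shows why the result is local, and section VI concludes.

## II. Counter-rotating oscillators: Model and result

Consider

$$\dot x_i=\omega_i y_i+\varepsilon\sum_{j=1}^N g_{ij}(x_j-x_i),\qquad \dot y_i=b(1-x_i^2)y_i-\omega_i x_i, \tag{1}$$

with $b>0$, $g_{ij}\ge0$ and arbitrary signs $\omega_i=\pm1$. The pair of Ref. [2] has $g_{12}=g_{21}=1$ and $\omega_1=-\omega_2=1$. Let $(x(t),y(t))$ be the limit cycle of one oscillator with $\omega=1$. The MS cycle is $x_i=x(t)$, $y_i=\omega_i y(t)$.

The substitution $y_i\to\omega_i y_i$ removes the signs from (1). This accounts for the agreement between co- and counter-rotating spectra noticed in Ref. [1]. Put $a(t)=b(1-x^2)$. A perturbation belonging to an eigenvalue $\ell$ of the graph Laplacian obeys

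$$\dot{\delta x}=\delta y-k\,\delta x,\qquad \dot{\delta y}=a\,\delta y+(\dot a-1)\delta x,\qquad k=\varepsilon\ell .$$

With $d=\delta x$ and $u=\delta y-(k+a)\delta x$ this becomes

$$\dot d=ad+u,\qquad \dot u=-ku-d. \tag{2}$$

Let $\Lambda(k)$ be the largest real part of the Floquet exponents of (2).

**Theorem.** *For every $b>0$, we have $\Lambda(k)<0$ for all real $k>0$. Moreover, $\Lambda(k)\le-b/168$ for all complex $k$ with $\operatorname{Re}k\ge b$.*

**Corollary.** *On any connected undirected network, for all $b>0$, all $\varepsilon>0$ and all signs $\omega_i$, the MS cycle is orbitally exponentially stable with asymptotic phase. The same holds on a directed network with a rooted spanning tree if each nonzero Laplacian eigenvalue $\ell$ is real or satisfies $\varepsilon\operatorname{Re}\ell\ge b$.*

To deduce the corollary, put the Laplacian in triangular form. Its simple zero eigenvalue contributes the multiplier 1 and the stable multiplier of the isolated cycle. All other multipliers lie inside the unit circle by the theorem. The orbital stability theorem [12] then applies.

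## IIA. Counter-rotating oscillators: The limit cycle

By Liénard's theorem [12], $x(t+\tau)=-x(t)$, where $2\tau$ is the period. Choose the time origin so that $x>0$ on $(0,\tau)$. There $x$ has a single maximum $A=x(t_m)$. We call $[0,t_m]$ the *rising branch* and $[t_m,\tau]$ the *falling branch*. Define

$$B=\tfrac23b,\qquad F=x-\tfrac13x^3,\qquad w=y-bF,\qquad \nu=y-ax=w+Bx^3,$$

and $E=x^2+w^2$, $H=x^2+yw$. Differentiation gives

$$\dot w=-x,\qquad \dot E=2bxF,\qquad \dot H=aH+Bx^4. \tag{3}$$

Let $\langle\cdot\rangle$ be the time average and $s=\langle x^2\rangle$. Averaging the derivatives of $E$, $x^3y$ and $x^{2j+1}w$ yields

$$\langle x^4\rangle=3s,\qquad \langle x^2y^2\rangle=s,\qquad \langle x^{2j}yw\rangle=\frac{\langle x^{2j+2}\rangle}{2j+1}. \tag{4}$$

Hence $A>\sqrt3$ and $w(t_m)=-bF(A)>0$. On $(0,\tau)$, $w$ decreases from $w_0=y(0)$ to $-w_0$, so its zero $t_w$ lies on the falling branch. Since $bF=y<0$ there, $x_w=x(t_w)>\sqrt3$.

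**Lemma 1.** *(i) On the falling branch $\ddot x<0$. In particular $|y|<x/[b(x^2-1)]$ there when $x>1$.*

*(ii) $H>0$, and $y/x$, $w/x$, $\nu/x^3$ have negative derivatives on $(0,\tau)$. The function $\nu$ has one zero $t_\nu\in(t_w,\tau)$, and $\nu/x$ decreases strictly on the falling branch.*

*Proof.* (i) We have $\ddot x=ay-x$, which is negative at $t_m$ and wherever $x\le1$. At a first zero with $x>1$ we would have $bx|y|=x^2/(x^2-1)>1$. Then $\dddot x=|y|(1-2bx|y|)<0$, which is impossible at a first zero.

(ii) The derivative of $y/x$ is negative on the falling branch by (i). On the rising branch it equals $-(x^2+y\nu)/x^2<0$. The other two derivatives are $-H/x^2$ and $-(x^2+3yw)/x^4$. The product $yw$ is negative only on $(t_m,t_w)$. There $0<w<-bF$, so (i) gives

$$3|y|w<x^2\,\frac{x^2-3}{x^2-1}<x^2 .$$

The remaining claims follow from $\nu(t_w)>0>\nu(\tau)$ and $\nu/x=y/x+b(x^2-1)$. ∎

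Let $W$ be the value of $w$ on the rising branch at $x=\sqrt3$.

**Lemma 2.** *(i) $W\ge\max(1,B)$, and $w^2\ge W^2+\frac12(3-x^2)$ on the rising branch for $x\le\sqrt3$.*

*(ii) $|y|\le\sqrt3$ on the falling branch for $x\ge1$.*

*(iii) $s\ge11/7$.*

*Proof.* (i) By (3), $\max E=3+W^2$. By (4), $\langle x^2E\rangle=4s+b^2\langle x^2F^2\rangle\ge4s$. Thus $W\ge1$.

Let $y_1$ be the value of $|y|$ on the falling branch at $x=1$. By Lemma 1(i), $|y|\le y_1$ earlier on that branch. Integrating $d(y^2/2)/dx=b(x^2-1)|y|-x$ over $1\le x\le\sqrt3$ gives $y_1^2/2\ge1-By_1$. So at $x=1$ we have $E=1+(y_1+B)^2\ge3+B^2$, and $W\ge B$.

On the rising branch with $x\le\sqrt3$ we now have $0\le bF\le B\le w$, so $y\le2w$. Hence $-d(w^2)/dx=2wx/y\ge x$, and integration gives the last claim.

(ii) Since $\frac{d}{dt}(x^2+y^2)=2ay^2$, the minimum of $x^2+y^2$ is $1+y_1^2$. By (4), $\langle x^2(x^2+y^2)\rangle=4s$. Hence $y_1\le\sqrt3$.

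(iii) We first show that $A^2<25/3$. Sharper bounds are known [13], but this one has a short proof. As $x$ falls from 1 to 0, $|w|$ grows from $y_1+B$ at the rate $x/|y|$ per unit of $x$, and $|y|\ge|w|-B$. This rate is at most $x/\sqrt3$ whenever $|w|\ge B+\sqrt3$. Therefore

$$w_0\le B+\sqrt3+\tfrac1{2\sqrt3}<B+2.03 .$$

Suppose $A^2\ge25/3$. Then $5.1\,b<-bF(A)<w_0$, so $B<0.31$. On the rising branch at $x=1$ we get $y=w+B<2.65$. As $x^2+y^2$ decreases from there to $t_m$, it follows that $A^2<8.03$, a contradiction.

Consequently $\langle x^6\rangle\le25s$. By (4), $\langle H\rangle=2s$, $\langle x^2H\rangle=4s$ and $\langle x^4H\rangle\le30s$. Averaging $\dot H/H$ and applying the Cauchy–Schwarz inequality gives

$$s-1=\frac23\Big\langle\frac{x^4}{H}\Big\rangle\ge\frac23\,\frac{\langle x^2(9+x^2)\rangle^2}{\langle H(9+x^2)^2\rangle}\ge\frac23\,\frac{144s^2}{264s}=\frac{4s}{11}.\qquad∎$$

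In particular $\langle a\rangle=b(1-s)<0$.

## III. Stability of mixed synchronization: Strong coupling

For complex $k$, equation (2) gives

$$\tfrac12\tfrac{d}{dt}(|d|^2+|u|^2)=a|d|^2-\operatorname{Re}k\,|u|^2 .$$

If $\operatorname{Re}k\ge b$, then $\Lambda(k)\le b\langle\max(1-x^2,-1)\rangle$. For every real $X$ we have $\max(1-X,-1)\le\frac16(\frac72-X)^2-1$. By (4) and Lemma 2(iii),

$$\Lambda(k)\le\frac b6\Big(\frac{25}4-4s\Big)\le-\frac b{168}. \tag{5}$$

This proves the second statement of the theorem.

## IV. Stability of mixed synchronization: Weak coupling

Suppose that $\Lambda\ge0$ somewhere in $(0,b)$. By (5) and continuity, $\Lambda(k)=0$ for some $k\in(0,b)$, which we now fix.

The coefficients of (2) have period $\tau$. The two multipliers over that period have product $e^{\tau(\langle a\rangle-k)}<1$, so one of them is $\pm1$. Hence the adjoint system

$$\dot z=n-az,\qquad \dot n=kn-z \tag{6}$$

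has a nonzero real solution with $(z,n)(t+\tau)=\pm(z,n)(t)$. We show that no such solution exists.

The $(z,n)$ trajectory crosses both axes transversally in the same rotational sense. So the zeros of $z$ and $n$ are simple and alternate. Put $\Sigma=zx+nw$ and $\Pi=zy-nx$. Then

$$\dot\Sigma=Bzx^3+knw,\qquad \dot\Pi=-knx. \tag{7}$$

### IVA. Number of zeros

**Lemma 3.** *There is a closed interval of length $\tau$ in which $z$ has at most one zero.*

*Proof.* The function $Bx^2-k-kwy/x^2$ is positive at $t_w$ and tends to $-\infty$ as $t\uparrow\tau$. Let $t_0\in(t_w,\tau)$ be one of its zeros, and set $\sigma=-w(t_0)/x(t_0)>0$. Since $k<b$, at $t_0$ we have

$$\tfrac23x^2<1+\sigma|y|/x .$$

If $x(t_0)>\sqrt3$, Lemma 2(ii) gives $\sigma>1$. Otherwise $|y|\le|w|=\sigma x$. Also $x^2(1+\sigma^2)=E\ge3$, because $E$ increases on the falling branch once $x<\sqrt3$. Together these give $(1+\sigma^2)^2>2$. In both cases $\sigma>1/2$.

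Set $r=Bx^3-kx+k\sigma y$. On the falling branch $r/x$ decreases strictly and vanishes at $t_0$. On the rising branch $r>0$. This is clear for $x>\sqrt3$. For $x\le\sqrt3$ we have $y\ge w\ge1$, and

$$kx-Bx^3\le kx(1-\tfrac23x^2)\le\tfrac{\sqrt2}{3}k<k\sigma y .$$

By antiperiodicity, $r>0$ on $(t_0-\tau,t_0)$. By Lemma 1(ii), also $w+\sigma x>0$ on that interval.

For $\Psi=\Sigma-\sigma\Pi=z(x-\sigma y)+n(w+\sigma x)$, equation (7) gives

$$\tfrac{d}{dt}(e^{-kt}\Psi)=e^{-kt}zr .$$

Suppose that $z$ has two consecutive zeros in $[t_0-\tau,t_0]$, with $z>0$ between them, say. Then $n>0$ at the first and $n<0$ at the second. So $\Psi\ge0$ at the first and $\Psi\le0$ at the second, although $e^{-kt}\Psi$ increases strictly. ∎

If $z$ is $\tau$-periodic, Lemma 3 shows that it has no zeros, and we may take $z>0$. Then $n(t)=\int_0^\infty e^{-kt'}z(t+t')\,dt'>0$. This gives $\langle\dot z/z\rangle=\langle n/z\rangle-\langle a\rangle>0$, which is impossible.

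So the solution is antiperiodic, and each of $z$ and $n$ has exactly one zero per half-period. Normalize it so that

$$z>0\ \text{ on }(0,t_z),\qquad z<0\ \text{ on }(t_z,\tau),\qquad 0<t_z\le\tau .$$

### IVB. Position of the zeros

Averaging the derivatives of $\Pi$, $zx$ and $nw$ gives

$$\langle nx\rangle=0,\qquad \langle z\nu\rangle=0,\qquad \langle zw\rangle=k\langle nw\rangle . \tag{8}$$

By the first identity, the zero $t_n$ of $n$ lies in $(0,\tau)$. Put $\lambda=w(t_n)/x(t_n)$. Since $w/x$ decreases, $n(w-\lambda x)$ has the sign of $n(0)$ on $(0,\tau)$, except at $t_n$. Using (8) and $Bx^3=\nu-w$, we find that

$$\langle zw\rangle=-B\langle zx^3\rangle\quad\text{has the sign of } n(0). \tag{9}$$

This excludes $t_z=\tau$, since in that case $n(0)=\dot z(0)>0$ and $\langle zx^3\rangle>0$.

Put $\rho=\nu(t_z)/x(t_z)^3$. Since $\nu/x^3$ decreases,

$$0<\langle z(\nu-\rho x^3)\rangle=\rho\langle zw\rangle/B .$$

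Thus $\nu(t_z)$ has the sign of $n(0)$. Note also that $n(t_z)=\dot z(t_z)<0$. Three cases remain.

*Case 1: $n(0)<0$ and $t_z>t_\nu$.* Here $t_w<t_z<t_n$. By (6), $n$ decreases on $(0,t_z)$ and increases on $(t_n,\tau)$, ending at $|n(0)|$. It is negative on $(t_z,t_n)$. Therefore

$$\int_0^\tau nx\,dt\le|n(0)|\Big(\int_{t_n}^\tau x\,dt-\int_0^{t_z}x\,dt\Big)=|n(0)|\,[w(t_n)+w(t_z)]<0,$$

contrary to (8).

*Case 2: $n(0)>0$ and $t_z\le t_w$.* Here $t_n<t_z$, so $\lambda>0$. By (7), $\Sigma+\lambda\Pi$ increases on $(0,t_z)$, and $\Pi$ increases strictly on $(t_z,\tau)$. However, $\Sigma(t_z)=n(t_z)w(t_z)\le0$ and $\Sigma(0)=n(0)w_0>0$. Hence

$$(\Sigma+\lambda\Pi)(t_z)\le\lambda\Pi(t_z)<\lambda\Pi(\tau)=\lambda\Pi(0)<(\Sigma+\lambda\Pi)(0),$$

a contradiction.

*Case 3: $n(0)>0$ and $t_w<t_z<t_\nu$.* Let $M$ be the antiperiodic solution of $\dot M+kM=x$. Integration by parts gives $\langle zM\rangle=\langle(kn-\dot n)M\rangle=\langle nx\rangle=0$. So $\langle z(\nu-\theta M)\rangle=0$ for every $\theta$. This contradicts the following lemma with $t_*=t_z$.

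**Lemma 4.** *Let $0<k<b$ and $t_*\in(t_w,t_\nu)$. For some $\theta>0$, the function $\nu-\theta M$ is positive on $(0,t_*)$ and negative on $(t_*,\tau)$.*

The theorem will therefore follow once Lemma 4 is proved.

### IVC. Proof of Lemma 4

*Step 1: reduction to the rising branch.* We have

$$(1+e^{-k\tau})M(t)=\int_{t-\tau}^{t}e^{-k(t-t')}x(t')\,dt' .$$

Thus $M(0)<0$. Also $M(t_w)>0$, because $x$ has zero integral over $(t_w-\tau,t_w)$ and the weight is larger where $x>0$. At a zero of $M$ in $(0,\tau)$ we have $\dot M=x>0$. So there is exactly one such zero $t_M$, and $t_M<t_w$.

The ratio $q=M/x$ satisfies $\dot q=1-(k+y/x)q$, so $\dot q(t_M)=1$. At a first later zero of $\dot q$, Lemma 1(ii) would give $\ddot q=-q\,\frac{d}{dt}(y/x)>0$, which is impossible. Hence $q$ increases strictly on $[t_M,\tau)$. On the rising branch after $t_M$, it follows that $\dot M>0$, that is, $kM<x$.

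Take $\theta=\nu(t_*)/M(t_*)$. The required signs are evident on $(0,t_M]$ and on $[t_\nu,\tau)$. Between $\max(t_M,t_m)$ and $t_\nu$, the ratio $\nu/M=(\nu/x)/q$ decreases strictly. It therefore suffices to prove

$$\frac{\nu}{M}>\theta_w:=\frac{\nu_w}{M(t_w)}\quad\text{for }t_M<t<t_m, \tag{10}$$

where $\nu_w=\nu(t_w)=Bx_w^3$.

*Step 2: the part $x\ge\sqrt3$.* Let $t_s$ be the time on the rising branch at which $x=x_w$. Write $w_s=w(t_s)$ and $G=-F(x_w)$. On $(t_s,t_w)$ we have $-F\ge G$, so (3) gives

$$w_s^2=E(t_s)-E(t_w)\ge2bG\int_{t_s}^{t_w}x\,dt=2bG\,w_s .$$

Hence $w_s\ge2bG=Bx_w(x_w^2-3)$.

On the rising branch with $\sqrt3\le x<x_w$, we get $w>w_s\ge Bx(x_w^2-x^2)$. So $\nu/x>Bx_w^2$. The same inequality holds for $x\ge x_w$, since $w>0$. As $0<q(t)<q(t_w)$, (10) holds for $x\ge\sqrt3$.

*Step 3: two estimates.* The first is

$$\nu_w\le\tfrac54W+3\sqrt3\,B. \tag{11}$$

Put $\delta=x_w-\sqrt3$. Then $\nu_w=2bG+2bx_w\le w_s+3\sqrt3B+2b\delta$. Since $E$ decreases for $x>\sqrt3$, we have $W^2-w_s^2\ge2\sqrt3\,\delta$, and so $w_s\le W-\sqrt3\,\delta/W$. Convexity of $-F$ and Lemma 1(i) give

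$$2\delta\le G=|y(t_w)|/b<\sqrt3/(2b^2).$$

With $c=\sqrt3/(2bW)$ we obtain

$$\nu_w-W-3\sqrt3B\le2b\delta(1-c)\le\max\{0,\,Wc(1-c)\}\le W/4,$$

which is (11).

The second estimate holds on the rising branch for $x\le\sqrt3$:

$$M\le\bar M:=x^2/D,\qquad D=kx+\tfrac32y. \tag{12}$$

Direct calculation gives

$$\dot{\bar M}+k\bar M-x=\frac{x}{D^2}\Big[y\big(\tfrac34y-\tfrac12kx-\tfrac32ax\big)+\tfrac32x^2\Big].$$

Since $y\ge B+bF$ and $k<b$, the expression in round brackets is at least $\frac b4(2-5x+5x^3)$. This is positive because $5x(1-x^2)\le10/(3\sqrt3)<2$. As $M(0)<0=\bar M(0)$, (12) follows.

*Step 4: the part $x<\sqrt3$.* Suppose that (10) fails at such a time, so that $\theta_wM\ge\nu$. From now on $x,y,w,\nu,M$ denote the values at that time. Put

$$\xi=3-x^2,\qquad p=\frac x2+\frac3{2x},\qquad P=\frac{\nu y}{x^2}=\frac{w^2}{x^2}+Bwp+\tfrac12B^2x^2\xi .$$

By (12),

$$\theta_w\ge k\nu/x+\tfrac32P. \tag{13}$$

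For an upper bound, let $M_3$ be the value of the function $M(t)$ when the rising branch reaches $\sqrt3$. By Step 1, $M\le M_3<\sqrt3/k$. From then until $t_w$, the function $w(t)$ falls from $W$ to 0 while $x(t)\ge\sqrt3$. So $M(t)$ grows at a rate of at least $1-kM(t)/\sqrt3$ per unit decrease of $w(t)$. With $v=kW/\sqrt3$, and using $1-e^{-v}\ge v/(1+v)$,

$$M(t_w)\ge M_3+\Big(\frac{\sqrt3}{k}-M_3\Big)(1-e^{-v})\ge\frac{M_3+W}{1+v}.$$

Multiplication by $\theta_w(1+v)$ gives $\nu_w(1+v)\ge\nu+\theta_wW$. Combining this with (13),

$$\tfrac32P\le K+J,\qquad K=k\Big(\frac{\nu_w}{\sqrt3}-\frac\nu x\Big),\qquad J=\frac{\nu_w-\nu}{W}. \tag{14}$$

We contradict (14) by proving $K\le\frac23P$ and $J<\frac56P$.

*Bound on $K$.* We may assume $K>0$. By (11), $w\ge W$ and $k<\frac32B$,

$$K\le\tfrac32B\big(\tfrac34w-w/x+B\xi\big).$$

Therefore

$$P-\tfrac32K\ge\frac{w^2}{x^2}+Bw\Big(\frac x2+\frac{15}{4x}-\frac{27}{16}\Big)-B^2\xi\Big(\frac94-\frac{x^2}2\Big).$$

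Both brackets are positive. Using $w\ge B$, $\xi\le2/x$ and $1/x^2\ge2/x-1$, we obtain

$$P-\tfrac32K\ge B^2\Big(\frac{3x}2+\frac5{4x}-\frac{43}{16}\Big)\ge B^2\Big(\sqrt{\tfrac{15}2}-\tfrac{43}{16}\Big)>0 .$$

*Bound on $J$.* Put $\beta=B/W\le B$. By (11), $J\le\frac14+\beta(3\sqrt3-x^3)$. Lemma 2(i) gives $w^2\ge1+\xi/2$. Hence

$$\tfrac56P-\tfrac14\ge\frac{1+8\xi}{12x^2}+\tfrac5{12}\beta^2x^2\xi+\tfrac56\beta p\sqrt{1+\xi/2}.$$

By the inequality of arithmetic and geometric means, the first two terms together exceed $\beta\xi$. It remains to check that

$$\tfrac56\,p\sqrt{1+\xi/2}\ \ge\ 3\sqrt3-3+x^2-x^3,\qquad 0<x<\sqrt3. \tag{15}$$

For $x\le1$, the left side is at least $\frac53\sqrt2>2.35$. The right side is at most $3\sqrt3-3+\frac4{27}<2.35$.

For $x=1+h$ with $0\le h<\sqrt3-1$, convexity gives $p\ge2-h$, and concavity gives $\sqrt{1+\xi/2}\ge\sqrt2-0.57h$. The left side of (15) is then at least $2.35-2.13h+0.47h^2$, and the right side is at most $2.2-h-2h^2$. The difference $0.15-1.13h+2.47h^2$ has negative discriminant, so it is positive.

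This proves (10), Lemma 4 and the theorem. ∎

## V. Mixed synchronization: Limits of global attraction

The corollary cannot be extended to all initial conditions. For the pair of Ref. [2], the plane $x_2=-x_1$, $y_2=y_1$ is invariant and meets the MS manifold only at the origin. On this plane,

$$\dot x_1=y_1-2\varepsilon x_1,\qquad \dot y_1=b(1-x_1^2)y_1-x_1 .$$

The linearization at the origin has trace $b-2\varepsilon$ and determinant $1-2\varepsilon b$. If $2\varepsilon<b$ or $2\varepsilon b>1$, one eigenvalue has positive real part. By the centre-stable manifold theorem, only a null set of the plane then converges to the origin. For $2\varepsilon b>1$ there are also nonsynchronous equilibria, with $x_1^2=1-1/(2\varepsilon b)$.

Synchronization from every initial condition thus requires $b\le2\varepsilon\le1/b$. It is impossible for $b>1$, which includes the value $b=2$ used in Ref. [2]. We have not proved that this condition is sufficient.

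## VI. Conclusion

The MS cycle of $x$-coupled counter-rotating van der Pol oscillators is stable in the whole quadrant $b>0$, $\varepsilon>0$. There is neither a lower nor an upper stability threshold. On undirected networks, the size, the topology and the proportion of the two senses of rotation impose no further restriction.

It follows that the numerical boundary in Ref. [2] cannot mark a change of stability of the MS cycle. Such a boundary may reflect the initial conditions or a finite observation time, since $\Lambda(k)\to0$ as $k\to0$. Whether almost every initial condition leads to MS remains open, as does the case of complex $k$ with $0<\operatorname{Re}k<b$.

## References

[1] A. Prasad, Chaos Solitons Fractals **43**, 42 (2010); arXiv:1008.2600.

[2] S. K. Bhowmick, D. Ghosh and S. K. Dana, Chaos **21**, 033118 (2011); arXiv:1106.5629.

[3] A. Sharma and M. D. Shrimali, "Experimental realization of mixed-synchronization in counter-rotating coupled oscillators," arXiv:1105.5856.

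[4] S. K. Bhowmick, B. K. Bera and D. Ghosh, "Generalized counter-rotating oscillators: Mixed synchronization," arXiv:1412.5804.

[5] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[6] K. Maginu, J. Differential Equations **31**, 130 (1979).

[7] G. S. Medvedev, J. Nonlinear Sci. **21**, 441 (2011).

[8] S. Y. Shafi, M. Arcak, M. Jovanović and A. K. Packard, Automatica **49**, 3613 (2013).

[9] J. D. Challenger, R. Burioni and D. Fanelli, Phys. Rev. E **92**, 022818 (2015); arXiv:1411.7178.

[10] W. Wang and J.-J. E. Slotine, Biol. Cybern. **92**, 38 (2005).

[11] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).

[12] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Chs. VII and IX.

[13] K. Odani, Arch. Math. (Brno) **36**, 25 (2000).
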